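# A short proof of the Hambleton–Hausmann classification of conjugation 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambleton and Hausmann proved that conjugation 4-manifolds correspond bijectively to knotted surfaces in mod 2 homology 4-spheres. We give a short proof. Two exact sequences show that "$X$ is a conjugation space" and "$X/G$ is a homology sphere" both come down to the injectivity of one linear map. The smooth structures are handled in both directions by one observation about $z\mapsto z^2$.

## 1. Introduction

Let $G=\{1,\tau\}$. Homology and cohomology have coefficients in $\mathbb Z_2$. For a $G$-space $X$ with fixed set $F$, put $X_G=X\times_G EG$ and $H^*_G(X)=H^*(X_G)$. There are restriction maps
$$\rho\colon H^*_G(X)\to H^*(X),\qquad r\colon H^*_G(X)\to H^*_G(F)=H^*(F)[u],\qquad \deg u=1.$$
Following Hausmann, Holm and Puppe [HHP], $X$ is a *conjugation space* if $H^{\rm odd}(X)=0$ and, for each $m\ge 0$, there are an additive isomorphism $\kappa\colon H^{2m}(X)\to H^m(F)$ and an additive section $\sigma\colon H^{2m}(X)\to H^{2m}_G(X)$ of $\rho$ satisfying the *conjugation equation*
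$$r\sigma(b)=\kappa(b)u^m+(\text{terms of lower degree in }u).$$

A *conjugation 4-manifold* is a closed smooth 4-dimensional $G$-manifold that is a conjugation space. A *$\mathbb Z_2$-knot* is a smooth pair $(M,\Sigma)$, where $M$ is an oriented 4-dimensional $\mathbb Z_2$-homology sphere and $\Sigma$ is a closed connected surface, orientable or not. Two $\mathbb Z_2$-knots are *equivalent* if there is an orientation-preserving diffeomorphism of pairs between them.

**Theorem A** (Hambleton–Hausmann [HH]). *The assignment $X\mapsto (X/G,X^G)$ is a bijection from oriented connected conjugation 4-manifolds, up to orientation-preserving $G$-diffeomorphism, to $\mathbb Z_2$-knots, up to equivalence.*

The smooth structure on $X/G$ is that of [HH]. Its existence and uniqueness are proved below.

### Previous work

The only complete proof I know is the original one. It treats the two directions separately, by Mayer–Vietoris computations and an Euler characteristic count, and then recognises a conjugation from its Betti numbers [HH, §§2–3]. It uses the Smith inequality and the criterion for equivariant formality [AP], equivariant triangulation, the Serre spectral sequence, and the theorem of [HHP] on attaching conjugation cells. Smooth structures take five further lemmas [HH, §7].

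There are other ways to recognise conjugations. Olbermann [O] gave a criterion without $\kappa$ and $\sigma$, which he applied to orbit spaces in dimension 6. It is the closest in spirit to §2 below. Pitsch, Ricka and Scherer [PRS] gave a criterion in equivariant stable homotopy theory. Kharlamov and Răsdeaconu [KR, Proposition 2.22] gave one through Kalinin's spectral sequence.

### What is new

The proof is new, and it uses none of the results just listed.

* Proposition 1 proves both cohomological implications at once and constructs $\kappa$ and $\sigma$ directly. It needs only two exact sequences and Poincaré duality, and counts no Betti numbers.
* Lemma 2 constructs both the smooth quotient and the smooth branched cover. With the uniqueness of tubular neighbourhoods, it also shows that each determines the other.
* The argument gives the topological version [HH, Theorem B] without the Freedman–Quinn normal bundle theorem (§5).

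The ingredients are classical. The comparison of $X_G$ with $X/G$ is in [B, Chapter VII]. The local model $z\mapsto z^2$ and the duality argument of Lemma 4 are also used in [HH].

## 2. The cohomological criterion

The fixed set $F$ of a connected conjugation 4-manifold is a closed submanifold. By $\kappa$, it is connected and its top nonzero cohomology is in degree 2. So it is a connected surface, and the following proposition applies.

**Proposition 1.** *Let $X$ be a closed connected smooth 4-dimensional $G$-manifold whose fixed set $F$ is a nonempty connected surface. Then $X$ is a conjugation space if and only if $M=X/G$ is a $\mathbb Z_2$-homology sphere.*

Near a fixed point, $\tau$ is the map $(x,z)\mapsto(x,-z)$ of $\mathbb R^2\times\mathbb C$. Hence $M$ is a closed connected topological 4-manifold, with local coordinates $(x,z^2)$.

Choose $*\in F$ and put $A^n=H^n_G(X,*)$. This is the kernel of the split surjection $H^n_G(X)\to H^n_G(*)$. It consists of the classes $a$ for which $r(a)$ has no $u^n$ term. In particular, $A^0=0$.

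**The sequence relating $A^*$ to $X$.** The Gysin sequence of the double cover $X\times EG\to X_G$, relative to $*$, is
$$\cdots\to A^{n-1}\xrightarrow{\ u\ }A^n\xrightarrow{\ \rho\ }\widetilde H^n(X)\to A^n\xrightarrow{\ u\ }A^{n+1}\to\cdots. \tag{1}$$

**The sequence relating $A^*$ to $M$.** The projection $X_G\to M$ induces an isomorphism
$$H^*(M,F)\cong H^*_G(X,F). \tag{2}$$
Indeed, let $E$ be an invariant tubular neighbourhood of $F$. On both sides, homotopy invariance and excision replace $(X,F)$ by $(X\setminus F,E\setminus F)$. There the action is free, so the projection is a bundle with contractible fibre $EG$.

Now map the exact sequence of the triple $(M,F,*)$ to the equivariant one of $(X,F,*)$. By (2), every third map is an isomorphism. Such a ladder gives a long exact Mayer–Vietoris sequence [Ha, §2.2, Exercise 38]:
$$\cdots\to\widetilde H^n(M)\to A^n\oplus\widetilde H^n(F)\to H^n_G(F,*)\to\widetilde H^{n+1}(M)\to\cdots.$$
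Here $\widetilde H^*(F)$ maps isomorphically onto the constant polynomials in $H^*_G(F,*)=\widetilde H^*(F)[u]$. Cancelling these terms leaves the exact sequence
$$\cdots\to\widetilde H^n(M)\to A^n\xrightarrow{\ r_+\ }\bigoplus_{0<i<n}H^i(F)\,u^{n-i}\to\widetilde H^{n+1}(M)\to\cdots, \tag{3}$$
where $r_+(a)$ is $r(a)$ with its constant term deleted.

*Proof of Proposition 1.* The direct sum in (3) is zero for $n\le1$, so $H^1(M)\cong A^1$. By (1), the sequence $0\to A^1\to H^1(X)\to A^1$ is exact. Thus $H^1(M)$, $A^1$ and $H^1(X)$ vanish together. Either condition of the proposition makes them vanish, so we assume that they do.

Poincaré duality gives $H^3(X)=H^3(M)=0$. In degree 2, the sequences (1) and (3) become
$$0\to A^2\xrightarrow{\ \rho\ }H^2(X)\to A^2\xrightarrow{\ u\ }A^3, \tag{4}$$
$$0\to H^2(M)\to A^2\xrightarrow{\ c\ }H^1(F)\to0, \tag{5}$$
where $c(a)$ is the coefficient of $u$ in $r(a)$. By (5), $M$ is a $\mathbb Z_2$-homology sphere if and only if $c$ is injective. We show that this is also the condition for $\kappa$ and $\sigma$ to exist.

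Suppose they exist, and let $a\in A^2$. The conjugation equation puts $\sigma\rho(a)$ in $A^2$. Since $\rho$ is injective on $A^2$, we get $\sigma\rho(a)=a$. Hence $c=\kappa\rho$, which is injective.

Conversely, suppose $c$ is injective, and hence bijective. Put $\sigma(1)=1$ and $\kappa(1)=1$. Only degrees 2 and 4 remain.

*Degree 2.* If $a\in A^2$ and $ua=0$, then $u\,r(a)=0$. So $c(a)=0$, and $a=0$. By (4), $\rho\colon A^2\to H^2(X)$ is therefore bijective. Let $\sigma$ be its inverse and put $\kappa=c\sigma$. The conjugation equation holds by the definition of $c$.

*Degree 4.* Let $\omega$ generate $H^2(F)$. Since $H^5(M)=0$ and $H^4(F)=0$, sequence (3) gives $\theta\in A^4$ with $r(\theta)=\omega u^2$. Suppose $\rho(\theta)=0$. Since $H^3(X)=0$, two applications of (1) give $\theta=u^2a$ with $a\in A^2$. Then $r(a)=\omega$, so $a\ne0$ and $c(a)=0$, a contradiction. Thus $b=\rho(\theta)$ generates $H^4(X)$. Put $\sigma(b)=\theta$ and $\kappa(b)=\omega$. ∎

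## 3. Tubes and squaring

Let $D\subset\mathbb C$ be the open unit disc. A *tube* around a closed surface $F$ in a smooth 4-manifold is an open neighbourhood $E$ of $F$, smoothly identified with the open unit disc bundle of a Euclidean plane bundle with zero section $F$. When $F$ is the fixed set of $\tau$, we require $\tau=-1$ on the fibres. Tubes exist by the equivariant tubular neighbourhood theorem [B, Theorem VI.2.2]. The *charts* of $E$ are its isometric trivialisations $U\times D\to E|_U$ over open discs $U\subset F$.

Call a map *orthogonal* if it is the restriction of a smooth fibrewise linear isometry covering a diffeomorphism $f$ of the bases. In charts, and locally in $x$, such a map is
$$(x,z)\mapsto\bigl(f(x),\lambda(x)z^*\bigr),$$
where $\lambda$ is smooth, $|\lambda|=1$, and $z^*$ stands for either $z$ or $\bar z$. A tube thus amounts to an atlas of charts $U\times D$ along $F$ with orthogonal transition maps.

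Write $q(x,z)=(x,z^2)$.

**Lemma 2.** *Let $U,U'$ be open subsets of surfaces and let $0<\varepsilon\le 1$. Suppose that $k\colon U\times\varepsilon D\to U'\times D$ and $l\colon U\times\varepsilon^2D\to U'\times D$ satisfy $qk=lq$, and that $k$ is continuous off $U\times0$. Then $k$ is orthogonal if and only if $l$ is.*

*Proof.* Work over a small disc in $U$. If $k=(f,\lambda z^*)$, then $l=(f,\lambda^2z^*)$. If $l=(f,\mu z^*)$, choose a smooth square root $\lambda$ of $\mu$. Then $k=(f,\pm\lambda z^*)$. The sign is constant because the set $\{z\ne0\}$ is connected. ∎

**The smooth quotient.** Let $X$ be as in Proposition 1, let $p\colon X\to M$ be the orbit map, and choose a tube $E$ around $F$. Each chart $\varphi$ of $E$ determines an open embedding $\psi\colon U\times D\to M$ by
$$p\varphi=\psi q. \tag{6}$$
By Lemma 2, the maps $\psi$ have orthogonal transition maps. They are compatible with the smooth structure of the free quotient $(X\setminus F)/G$, since $q$ is a local diffeomorphism off $z=0$. So they make $M$ a smooth manifold $M_E$, with a tube $p(E)$ around $F$.

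The $M_E$ are exactly the smooth structures of [HH, §7]. These are defined by requiring $p$ to be a smooth covering off $F$ and fibrewise squaring on a closed tubular neighbourhood. To pass between the two descriptions, take the interior of that neighbourhood, or a smaller closed disc bundle in $E$.

If $X$ is oriented, then $\tau$ preserves the orientation, as one sees at a fixed point. Since $q$ preserves orientation off $z=0$, orientations of $X$ and of $M_E$ correspond under $p$.

We need two more standard facts, and include their proofs. The first is the uniqueness of tubular neighbourhoods; compare [B, §§VI.2–3].

**Lemma 3.** *Let $h\colon(Y,F)\to(Y',F')$ be a diffeomorphism of closed manifold pairs with tubes $E,E'$. Then $h$ is isotopic rel $F$ to a diffeomorphism that is orthogonal near $F$. If $F,F'$ are the fixed sets of involutions and $h$ is equivariant, the isotopy can be taken equivariant.*

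*Proof.* On a sufficiently small disc bundle in $E$, put $h_t(v)=t^{-1}h(tv)$ for $0<t\le1$. By Taylor's formula, this family extends smoothly to $t=0$, where it is a vector bundle isomorphism $L$. Continue along the straight segment from $L$ to the orthogonal map $L(L^{\mathsf T}L)^{-1/2}$. The segment consists of isomorphisms, because $(L^{\mathsf T}L)^{-1/2}$ is positive definite.

Both families are isotopies of open embeddings, stationary on $F$. Multiply their velocity fields by a radial cutoff function with small support, equal to 1 near $F'$. The resulting flows on $Y'$, composed with $h$, give the required isotopy. If $h$ is equivariant, every step commutes with $v\mapsto-v$. ∎

**Lemma 4.** *If $(M,\Sigma)$ is a $\mathbb Z_2$-knot, then $M\setminus\Sigma$ has exactly one connected double cover up to isomorphism. This cover is nontrivial over every meridian of $\Sigma$.*

*Proof.* Since $H_1(M)=H_2(M)=0$, the sequence of the pair and duality give
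$$H_1(M\setminus\Sigma)\cong H_2(M,M\setminus\Sigma)\cong H^2(\Sigma)=\mathbb Z_2.$$
Any small normal disc generates the middle group, so any meridian generates the first. Connected double covers of the connected manifold $M\setminus\Sigma$ correspond to nonzero homomorphisms $H_1(M\setminus\Sigma)\to\mathbb Z_2$. ∎

## 4. Proof of Theorem A

Let $X,X'$ be oriented connected conjugation 4-manifolds, with any tubes $E,E'$ around their fixed sets $F,F'$. By Proposition 1, $(M_E,F)$ and $(M'_{E'},F')$ are $\mathbb Z_2$-knots.

**The map is well defined.** Let $h\colon X\to X'$ be an orientation-preserving $G$-diffeomorphism. By Lemma 3, we may assume that it is orthogonal near $F$. The induced bijection $M_E\to M'_{E'}$ is a diffeomorphism off $F$, and it is orthogonal near $F$ by Lemma 2. So it is an equivalence of knots. Starting from $h=\mathrm{id}$ shows in particular that the class of $(M_E,F)$ does not depend on $E$.

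**The map is injective.** Let $g\colon(M_E,F)\to(M'_{E'},F')$ be an equivalence. By Lemma 3, we may assume that it is orthogonal near $F$ for the tubes $p(E)$ and $p'(E')$. The manifolds $X\setminus F$ and $X'\setminus F'$ are connected, since the fixed sets have codimension 2. By Lemma 4, $g$ therefore lifts to an isomorphism of double covers
$$h\colon X\setminus F\to X'\setminus F'.$$
This is an orientation-preserving $G$-diffeomorphism. Extend it by $g$ on $F$. By Lemma 2, the extension is orthogonal near $F$, so it is a $G$-diffeomorphism $X\to X'$.

**The map is surjective.** Let $(M,\Sigma)$ be a $\mathbb Z_2$-knot with a tube $T$, and let $p\colon X_0\to M\setminus\Sigma$ be the smooth double cover of Lemma 4. Put $X=X_0\sqcup\Sigma$ as a set. Extend $p$ and the deck transformation $\tau$ by the identity of $\Sigma$.

Let $\psi\colon U\times D\to M$ be a chart of $T$. The space $U\times(D\setminus0)$ has fundamental group $\mathbb Z$, so $q$ is its only nontrivial double cover. By Lemma 4, the pullback of $X_0$ by $\psi$ is thus isomorphic to $q$. Hence there is a bijection
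$$\varphi\colon U\times D\to p^{-1}\bigl(\psi(U\times D)\bigr)$$
that satisfies (6) and is a diffeomorphism off $U\times0$. By Lemma 2, these maps $\varphi$ have orthogonal transition maps. Together with $X_0$, they give a smooth atlas on $X$. Since $\tau\varphi(x,z)=\varphi(x,-z)$, the involution $\tau$ is smooth, with fixed set $\Sigma$ and tube $E=p^{-1}(T)$.

The space $X$ is Hausdorff, because $p$ is continuous and distinct points with the same image lie in the open Hausdorff subset $X_0$. It is connected because $X_0$ is dense. It is compact because $p$, being locally a double cover or $q$, is proper.

By (6), the smooth quotient of $X$ defined by $E$ is $(M,\Sigma)$. Give $X$ the corresponding orientation. By Proposition 1, it is a conjugation 4-manifold. ∎

## 5. The topological version

This section is not needed for Theorem A. The proof of the following result in [HH] uses the existence of normal bundles for locally flat surfaces [FQ, §9.3]. Local charts suffice for ours.

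**Theorem B** ([HH]). *Theorem A also holds for topological manifolds, with locally linear involutions, locally flat surfaces, and homeomorphisms in place of diffeomorphisms.*

*Proof.* In §2, a tubular neighbourhood was used only to prove (2). For an open set $V\subset M$, consider
$$H^*(V,V\cap F)\to H^*_G(p^{-1}V,V\cap F).$$
The argument for (2) shows that this is an isomorphism if $V$ misses $F$, or if $p^{-1}V$ lies in a linear chart, where the action is smooth. Open subsets of such sets are of the same kind, and finitely many such sets cover $M$. Mayer–Vietoris induction and the five lemma give (2). So Proposition 1 holds. The proof of Lemma 4 is unchanged.

The coordinates $(x,z^2)$ show that $F$ is locally flat in $X/G$, and equivariant homeomorphisms descend to the quotient. So the map is well defined.

A homeomorphism of knots lifts off the surfaces by Lemma 4. The extended lift and its inverse are continuous, because each fixed point has a basis of invariant neighbourhoods. So the map is injective.

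For surjectivity, form $X=X_0\sqcup\Sigma$ as in §4. As basic neighbourhoods of a point of $\Sigma$, take the preimages of its neighbourhoods in $M$. Each locally flat chart $\psi$ lifts as before to a homeomorphism $\varphi$ satisfying (6). Hence $X$ is a closed connected oriented manifold with a locally linear involution and quotient $(M,\Sigma)$. Proposition 1 applies. ∎
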